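\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\title[Bi-Lipschitz extension without symmetrization]{Planar bi-Lipschitz extension without symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26B35; Secondary 30C35, 31A15}
\keywords{Bi-Lipschitz extension, Koebe theorem, Jensen inequality}

\begin{document}

\begin{abstract}
We give a short proof of Kovalev's theorems on extending a bi-Lipschitz embedding of the circle to the plane, with smaller constants. The proof rests on one distortion lemma, which follows from the Koebe $1/4$ theorem and Jensen's inequality. The lemma holds on both sides of the circle and at every distance from it, and it applies to general embeddings as well as to centrally symmetric ones.
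\end{abstract}

\maketitle

\section{Introduction}

Let $0<\ell\le L<\infty$. We say that a map $f$ from a set $X\subset\C$ into $\C$ is $(L,\ell)$-bi-Lipschitz when
\begin{equation}\label{BLdef}
\ell\abs{a-b}\le \abs{f(a)-f(b)}\le L\abs{a-b}\quad\text{for all } a,b\in X.
\end{equation}

Tukia~\cite{Tu,Tu2} showed that any such map of the unit circle $\T$ is the restriction of a bi-Lipschitz homeomorphism of $\C$. Daneri and Pratelli~\cite{DP} found bounds of fourth degree for an extension to the enclosed region and raised the problem of making them linear. Kovalev obtained linear bounds for embeddings of the line in~\cite{Ko12}, and treated the circle in~\cite{Ko18,Ko19}. The purpose of this note is to simplify the proof of his results for the circle, which we obtain in the following form.

\begin{theorem}\label{general}
Let $f\colon\T\to\C$ be $(L,\ell)$-bi-Lipschitz. There is a homeomorphism $F$ of $\C$ onto itself which agrees with $f$ on $\T$ and is $(10^9L,\,10^{-12}\ell^2/L)$-bi-Lipschitz. On the closed unit disk, $F$ is $(10^9L,\,10^{-11}\ell)$-bi-Lipschitz.
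\end{theorem}

The global statement is \cite[Theorem 1.1]{Ko18}, where the numerical factors are $10^{28}$ and $10^{-25}$. The statement for the disk is the main result of~\cite{Ko19}, with factors $2\cdot10^{14}$ and $10^{-14}$. For \emph{centrally symmetric} maps, those with $f(-z)=-f(z)$, the bounds are linear in the entire plane.

\begin{theorem}\label{symmetric}
If the map $f$ in Theorem~\ref{general} is centrally symmetric, then $F$ can be chosen centrally symmetric and $(10^9L,\,10^{-11}\ell)$-bi-Lipschitz on $\C$.
\end{theorem}

This is \cite[Theorem 1.2]{Ko18}, where the factors are $10^{27}$ and $10^{-23}$. Later work in this direction includes a H\"older analog by Hencl and Koski~\cite{HK} and an application to separated nets by Dymond and Kalu\v{z}a~\cite{DK}.

We keep the construction used in~\cite{Ko12,Ko18,Ko19}, which originates with Tukia~\cite{Tu2}: on each side of the circle $F=\Phi\circ\Psi^{-1}$, where $\Phi$ is conformal and $\Psi$ is a Beurling--Ahlfors extension. What changes is the way $F$ is estimated. In~\cite{Ko18} the Beurling--Nevanlinna projection theorem is applied to four boundary arcs, the distortion theorems of Koebe and Loewner cover the points far from $\T$, and a second series of estimates is developed for the exterior. General maps are then reduced to symmetric ones by winding symmetrization about a point found with Kirszbraun's theorem. The paper~\cite{Ko19} replaces symmetrization by a M\"obius normalization in the disk, but relies on~\cite{Ko18} for harmonic measure estimates and for the exterior.

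Here the work is done by the identity~\eqref{identity}. It expresses distances between boundary values of $\Phi$ through two functions which are nonnegative by Koebe's $1/4$ theorem and have bounded means by subharmonicity. This one computation covers all points on both sides of $\T$, and none of the projection theorem, the distortion theorems, Kirszbraun's theorem, or symmetrization is needed. Central symmetry only improves the value of one parameter in the final estimate.

Section~\ref{harmsec} records elementary properties of harmonic measure, and \S\ref{confsec} contains the distortion lemma. The Beurling--Ahlfors extension is presented, with proofs, in \S\ref{BAsec}. In \S\ref{sidesec} we extend $f$ to one side of the circle, and in \S\ref{concsec} we deduce both theorems.

We write $\DD=\{\abs z<1\}$ and $\DD^*=\{\abs z>1\}$, and let $U$ stand for either of these domains. A \emph{conformal map of $U$} is a continuous injection $\overline U\to\C$ that is holomorphic in $U$ and, if $U=\DD^*$, has a simple pole at $\infty$. A point $z\in U\setminus\{0\}$ is always described by
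\begin{equation}\label{coords}
z=re^{ix},\qquad y=\abs{\log r}>0 .
\end{equation}
The norm of a matrix is its operator norm.

\section{Harmonic measure on the circle}\label{harmsec}

Fix $z\in U\setminus\{0\}$ and let $\omega$ be the harmonic measure of $U$ at $z$. The map $\zeta\mapsto e^{i\zeta}$ takes a halfplane onto $U\setminus\{0\}$, so $\omega$ is the image under $t\mapsto e^{it}$ of the Poisson measure
\[
\frac1\pi\,\frac{y\,dt}{y^2+(t-x)^2},\qquad t\in\R .
\]
This density is at least $1/(2\pi y)$ when $\abs{t-x}\le y$. Hence, for either sign and every Borel function $v\ge0$ on $\T$,
\begin{equation}\label{density}
\int_0^1 v(e^{i(x\pm ty)})\,dt\le 2\pi\int_\T v\,d\omega .
\end{equation}
If $g$ is bounded and continuous on $\overline U$ and holomorphic in $U$, the subharmonicity of $\log\abs g$ gives
\begin{equation}\label{submean}
\log\abs{g(z)}\le\int_\T\log\abs g\,d\omega .
\end{equation}

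\begin{lemma}\label{semicircle}
If $J\subset\T$ is a closed arc of length less than $\pi$ and $\omega(J)>3/4$, then $e^{it}\in J$ whenever $\abs{t-x}\le y$.
\end{lemma}

\begin{proof}
A semicircle $E=\{e^{is}\colon\theta\le s\le\theta+\pi\}$ has harmonic measure
\[
\omega(E)=\frac12+\frac1\pi\arctan\frac{\sin(x-\theta)}{\sinh y}.
\]
Indeed, by rotation and reflection it is enough to check this for $\theta=0$ and $U=\DD$. The arctangent then equals $\arg\frac{1+z}{1-z}$, a bounded harmonic function with boundary values $\pm\pi/2$ on the two open semicircles.

Suppose that $\abs{t-x}\le y$ and $e^{it}\notin J$. Choose $E$ so that it contains $e^{it}$ and is disjoint from $J$. Then $\sin(x-\theta)\ge\sin(t-\theta)-y\ge-\sinh y$. Thus $\omega(E)\ge1/4$, which contradicts $\omega(J)>3/4$.
\end{proof}

\section{Boundary distortion of a conformal map}\label{confsec}

By the Koebe $1/4$ theorem, the image of a disk of radius $d$ and center $z$ under an injective holomorphic function $g$ contains the disk of radius $d\abs{g'(z)}/4$ and center $g(z)$. We also need a familiar variant. If $g\colon\overline\DD\to\C\cup\{\infty\}$ is continuous, injective, and meromorphic in $\DD$, with $g(\xi)=c/\xi+O(1)$ at $0$ and $c\ne0$, then
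\begin{equation}\label{Koebe}
\diam g(\T)\le4\abs c .
\end{equation}
To see this, apply the $1/4$ theorem to $c/(g-g(\eta))$ for each $\eta\in\T$.

The next lemma says that, as seen from $z$, the boundary values of a conformal map are spread over distances of a definite order $\tau$. Estimates of this kind are classical for the disk (see~\cite{Pom}), and the proof is in the spirit of the two-constants theorem. What matters to us is that one formula for $\tau$ serves for all $z$, inside and outside the circle.

\begin{lemma}\label{distortion}
Let $\Phi$ be a conformal map of $U$, let $z\in U\setminus\{0\}$, and put $\tau=\abs{\Phi'(z)}\tanh(y/2)$. There is a closed set $S\subset\T$ such that
\begin{equation}\label{concentrated}
\omega(S)>3/4\quad\text{and}\quad\diam\Phi(S)\le2^{22}\tau .
\end{equation}
Moreover, for every $\eta\in\T$ and either sign,
\begin{equation}\label{spread}
\int_0^1\abs{\Phi(e^{i(x\pm ty)})-\Phi(\eta)}\,dt\ge2^{-15}\tau .
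\end{equation}
\end{lemma}

\begin{proof}
Let
\[
k(\zeta)=\frac{(1-r^2)\Phi'(z)}{\Phi(\zeta)-\Phi(z)},\qquad
B(\zeta)=\frac{\zeta-z}{1-\bar z\zeta}.
\]
The M\"obius map $B$ takes $U$ (with $\infty$ added if $U=\DD^*$) onto $\DD$. The product $Bk$ is bounded and holomorphic in $U$, and its value at $z$ is $1$. For $\zeta,\eta\in\T$ define
\[
u(\zeta)=\log\frac{4(1+r)}{\abs{k(\zeta)}},\qquad
v(\zeta,\eta)=\log\frac4{\abs{k(\zeta)-k(\eta)}},
\]
with $v(\eta,\eta)=+\infty$. Since $\tanh(y/2)=\abs{1-r}/(1+r)$, we have
\begin{equation}\label{identity}
\begin{split}
\abs{\Phi(\zeta)-\Phi(\eta)}
&=\abs{1-r^2}\,\abs{\Phi'(z)}\,\frac{\abs{k(\zeta)-k(\eta)}}{\abs{k(\zeta)}\,\abs{k(\eta)}}\\
&=\frac\tau4\,e^{u(\zeta)+u(\eta)-v(\zeta,\eta)} .
\end{split}
\end{equation}

The $1/4$ theorem, applied to $\Phi$ in the disk of radius $\abs{1-r}$ about $z$, shows that $u\ge0$. Inequality~\eqref{Koebe}, applied to $k\circ B^{-1}$ with $c=1$, shows that $v\ge0$. Furthermore,
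\begin{equation}\label{means}
\int_\T u\,d\omega\le\log\frac{4(1+r)}{\max(1,r)}\le\log8,\qquad
\int_\T v(\cdot,\eta)\,d\omega\le\log4 .
\end{equation}
The first bound is~\eqref{submean} for $g=Bk$ if $U=\DD$, and for $g(\zeta)=\zeta B(\zeta)k(\zeta)$ if $U=\DD^*$; the latter function is bounded because $k$ vanishes at $\infty$. The second bound is~\eqref{submean} for $g=B\cdot(k-k(\eta))$.

Let $S=\{u\le4\log8\}$. Then $\omega(S)>3/4$ by~\eqref{means} and Chebyshev's inequality, and~\eqref{identity} gives $\diam\Phi(S)\le8^8\tau/4=2^{22}\tau$. Next, by~\eqref{identity}, Jensen's inequality, \eqref{density} and~\eqref{means}, the integral in~\eqref{spread} is at least
\[
\frac\tau4\exp\Bigl(-\int_0^1v(e^{i(x\pm ty)},\eta)\,dt\Bigr)
\ge\frac\tau4\,4^{-2\pi}\ge2^{-15}\tau .\qedhere
\]
\end{proof}

\section{The Beurling--Ahlfors extension of a circle map}\label{BAsec}

Let $\psi\colon\T\to\T$ be a sense-preserving homeomorphism. Write $\psi(e^{it})=e^{i\chi(t)}$, where $\chi\colon\R\to\R$ is continuous, strictly increasing, and commutes with translation by $2\pi$. The periodic function $\chi(t)-t$ then has oscillation at most $2\pi$, that is,
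\begin{equation}\label{osc}
\abs{\chi(t)-\chi(s)-(t-s)}\le2\pi,\qquad s,t\in\R .
\end{equation}
With $x,y$ as in~\eqref{coords}, put
\[
\Delta=\chi(x+y)-\chi(x-y),\qquad
a_\pm=\int_0^1\abs{\chi(x\pm y)-\chi(x\pm ty)}\,dt .
\]
The extension below is that of Beurling and Ahlfors~\cite{BA}, in the periodic form used in~\cite{Ko18}. The computation of its derivative follows~\cite{Ah} and \cite[\S4]{Ko12}.

\begin{lemma}\label{BAlemma}
The map $\psi$ extends to a homeomorphism $\Psi$ of $\overline U$ onto itself, which is a $C^1$ diffeomorphism of $U\setminus\{0\}$ and satisfies there
\begin{equation}\label{BAbounds}
\norm{D\Psi(z)}\le2e^{2\pi}\,\frac\Delta y,\qquad
\norm{D\Psi(z)^{-1}}\le2e^{2\pi}\,\frac y{\min(a_+,a_-)} .
\end{equation}
If $\psi$ is centrally symmetric, so is $\Psi$.
\end{lemma}

\begin{proof}
Allowing $y$ to be any real number for the moment, define
\[
\alpha_\pm=\int_0^1\chi(x\pm ty)\,dt,\qquad
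H(x+iy)=\frac{\alpha_++\alpha_-}2+i(\alpha_+-\alpha_-).
\]
Both $\alpha_\pm$ increase strictly with $x$, while $\alpha_+$ increases and $\alpha_-$ decreases strictly with $y$. So in passing from $(x,y)$ to a different point $(x',y')$ with $x'\ge x$, at least one of $\alpha_\pm$ increases. Thus $H$ is injective. By~\eqref{osc}, $H(\zeta)-\zeta$ is bounded and $\abs{\im H-y}\le2\pi$. Being continuous, injective and proper, $H$ is a homeomorphism of $\C$ onto $\C$ by invariance of domain. It equals $\chi$ on $\R$, preserves the upper and lower halfplanes, and commutes with conjugation and with translation by $2\pi$. Therefore the formulas
\[
\Psi(e^{i\zeta})=e^{iH(\zeta)},\qquad\Psi(0)=0
\]
define a homeomorphism of $\C$ that extends $\psi$ and preserves $U$, and
\begin{equation}\label{modulus}
e^{-2\pi}\abs z\le\abs{\Psi(z)}\le e^{2\pi}\abs z .
\end{equation}
If $\psi$ is centrally symmetric, then $\chi$ and $H$ commute with translation by $\pi$, whence $\Psi(-z)=-\Psi(z)$.

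For $y>0$, the functions $\alpha_\pm$ are the means of $\chi$ over $[x,x+y]$ and $[x-y,x]$. They are of class $C^1$, with Jacobian matrix
\[
M=\frac{\partial(\alpha_+,\alpha_-)}{\partial(x,y)}
=\frac1y\begin{pmatrix}A_+&a_+\\ A_-&-a_-\end{pmatrix},
\qquad A_\pm=\abs{\chi(x\pm y)-\chi(x)} .
\]
Since $0<a_\pm\le A_\pm$ and $A_++A_-=\Delta$, we have $\norm M\le\sqrt2\,\Delta/y$ and $\abs{\det M}\ge\Delta\min(a_+,a_-)/y^2$. Consequently
\[
\norm{M^{-1}}=\frac{\norm M}{\abs{\det M}}\le\frac{\sqrt2\,y}{\min(a_+,a_-)} .
\]
The linear map $(\alpha_+,\alpha_-)\mapsto H$ and its inverse both have norm $\sqrt2$. Now~\eqref{BAbounds} follows from the chain rule and~\eqref{modulus}; for $U=\DD^*$ we also use $H(\bar\zeta)=\overline{H(\zeta)}$.
\end{proof}

\section{Bi-Lipschitz extension to one side of the circle}\label{sidesec}

\begin{proposition}\label{oneside}
Let $f\colon\T\to\C$ be $(L,\ell)$-bi-Lipschitz, and let $\Phi$ be a conformal map of $U$ with $\Phi(\T)=f(\T)$. Put $\psi=f^{-1}\circ\Phi|_\T$, and let $\kappa\in(0,\pi]$ be the least length of the image of a semicircle under $\psi$. Then $f$ extends to a homeomorphism $F\colon\overline U\to\Phi(\overline U)$ which is a $C^1$ diffeomorphism on $U\setminus\{0\}$ and satisfies there
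\begin{equation}\label{DF}
\norm{DF}\le10^9L,\qquad\norm{(DF)^{-1}}\le\frac{10^{11}}{\kappa\ell}.
\end{equation}
If $f$ and $\Phi$ are centrally symmetric, so is $F$.
\end{proposition}

\begin{proof}
We may assume that $\psi$ preserves sense: otherwise, extend $f(\bar z)$ instead and precompose the result with conjugation. Let $F=\Phi\circ\Psi^{-1}$, with $\Psi$ from Lemma~\ref{BAlemma}. Only~\eqref{DF} requires proof. We verify it at the point $\Psi(z)$, where $z\in U\setminus\{0\}$. Write $\lambda=\abs{\Phi'(z)}$ and $\tau=\lambda\tanh(y/2)$, and note that
\begin{equation}\label{tanh}
\frac y{y+2}\le\tanh\frac y2\le\min\Bigl(1,\frac y2\Bigr).
\end{equation}

\textit{The bound for $DF$.} Take $\eta=e^{i(x\pm y)}$ in~\eqref{spread}. On $\T$ we have $\Phi=f\circ\psi$, and a chord of $\T$ is no longer than its arc or than $2$. Hence
\[
\tau\le2^{15}L\min(a_\pm,2).
\]
By~\eqref{osc}, $a_\pm\ge y/2-2\pi$. Together with~\eqref{tanh} this gives
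\[
\lambda y\le\tau(y+2)\le2^{15}L\min(a_\pm,2)\,(2a_\pm+4\pi+2)\le19\cdot2^{15}La_\pm .
\]
It follows from~\eqref{BAbounds} that
\[
\norm{DF(\Psi(z))}=\lambda\norm{D\Psi(z)^{-1}}\le38\cdot2^{15}e^{2\pi}L<10^9L .
\]

\textit{The bound for $(DF)^{-1}$.} Let $S$ be as in~\eqref{concentrated} and $\delta=\pi\diam\psi(S)$, so that $\delta\le2^{22}\pi\tau/\ell$. We claim that
\begin{equation}\label{Delta}
\Delta\le(2y+2\pi)\,\delta/\kappa .
\end{equation}
If $\delta\ge\kappa$, this is immediate from~\eqref{osc}. If $\delta<\kappa$, consider a closed arc of length $\delta$ centered at a point of $\psi(S)$. It contains $\psi(S)$, so its preimage $J$ under $\psi$ has $\omega(J)>3/4$. By the definition of $\kappa$, the arc $J$ is shorter than a semicircle. Lemma~\ref{semicircle} shows that $e^{i\chi(t)}$ stays in $\psi(J)$ for $\abs{t-x}\le y$. Thus $\Delta\le\delta$, which implies~\eqref{Delta} because $\kappa\le\pi$.

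By~\eqref{tanh}, $(y+\pi)\tau\le(1+\pi/2)\lambda y$. Since $2\pi(1+\pi/2)<17$, inequality~\eqref{Delta} yields $\Delta\le17\cdot2^{22}\lambda y/(\kappa\ell)$. Using~\eqref{BAbounds} again, we obtain
\[
\norm{DF(\Psi(z))^{-1}}=\frac{\norm{D\Psi(z)}}\lambda
\le\frac{34\cdot2^{22}e^{2\pi}}{\kappa\ell}<\frac{10^{11}}{\kappa\ell}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{concsec}

It remains to bound $\kappa$ from below on each side of the circle. In the disk we use a four-point version of the three-point normalization in \cite[Lemma 2.2]{Ko19}, because it respects central symmetry. The passage from derivative bounds to Lipschitz bounds is as in \cite[\S4]{Ko19}.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\Gamma=f(\T)$. By the theorems of Riemann and Carath\'eodory~\cite[Chapters 1--2]{Pom}, there are conformal maps $\Phi$ of $\DD$ and $\Phi^*$ of $\DD^*$ that take these domains onto the bounded and the unbounded component of $\C\setminus\Gamma$, and take $\T$ homeomorphically onto $\Gamma$. Let $\psi,\kappa$ and $\psi^*,\kappa^*$ be associated with them as in Proposition~\ref{oneside}.

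\textit{The interior.} The hyperbolic geodesic of $\DD$ with endpoints $\psi^{-1}(\pm1)$ crosses the one with endpoints $\psi^{-1}(\pm i)$. Precompose $\Phi$ with an automorphism of $\DD$ so that they cross at $0$. Both geodesics are now diameters, which means that
\begin{equation}\label{normalization}
\psi(\pm p)=\pm1,\qquad\psi(\pm q)=\pm i
\end{equation}
for some $p,q\in\T$. A closed semicircle contains one of $\pm p$ and one of $\pm q$, so its image contains one of $\pm1$ and one of $\pm i$. Hence $\kappa\ge\pi/2$.

\textit{The exterior.} Write $\Phi^*(\zeta)=c\zeta+O(1)$ at $\infty$. Applying~\eqref{Koebe} to $\Phi^*(1/\xi)$ gives $2\ell\le\diam\Gamma\le4\abs c$. Take a closed semicircle $E$ such that $\psi^*(E)$ has length $\kappa^*$, and a point $w\in\Phi^*(E)$. Then $\abs{\Phi^*-w}$ is at most $L\kappa^*$ on $E$ and at most $4\abs c$ on $\T$. The maximum principle for
\[
\zeta^{-2}(\Phi^*(\zeta)-w)(\Phi^*(-\zeta)-w),
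\]
whose value at $\infty$ is $-c^2$, gives $\abs c^2\le4\abs cL\kappa^*$. Hence $\kappa^*\ge\ell/(8L)$.

\textit{Gluing.} The two extensions from Proposition~\ref{oneside} agree on $\T$ and form a homeomorphism $F$ of $\C$ onto itself. Off $\T\cup\{0\}$ it satisfies $\norm{DF}\le10^9L$, and
\[
\norm{(DF)^{-1}}\le
\begin{cases}
10^{11}/\ell&\text{in }\DD\setminus\{0\},\\
10^{12}L/\ell^2&\text{in }\DD^*.
\end{cases}
\]
A line segment meets $\T\cup\{0\}$ in at most three points, so $F$ is $10^9L$-Lipschitz. To estimate $F^{-1}$ between two points, integrate its derivative along the segment joining them if that segment misses $\Gamma$. Otherwise, cut the segment at its first and last points on $\Gamma$. Integrate along the two outer pieces, and between the cuts use the fact that $F^{-1}=f^{-1}$ is $1/\ell$-Lipschitz on $\Gamma$. The single point $F(0)$ is harmless by continuity. We find that $F^{-1}$ has Lipschitz constant at most $10^{12}L/\ell^2$. If both endpoints lie in $F(\overline\DD)$, so do the pieces along which we integrate, and the constant is at most $10^{11}/\ell$.
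\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
We use the same map $F$. Now $\Gamma=-\Gamma$, so $\Phi^{-1}\circ(-\Phi)$ is a M\"obius automorphism of $\DD$. By~\eqref{normalization} it agrees with $\zeta\mapsto-\zeta$ at the four points $\pm p,\pm q$, hence everywhere. Likewise $(\Phi^*)^{-1}\circ(-\Phi^*)$ is a rotation of $\DD^*$, and its behavior at $\infty$ shows that it is $\zeta\mapsto-\zeta$. Thus $\Phi$ and $\Phi^*$ are centrally symmetric, and so are $F$ and $\psi^*$. In particular $\psi^*$ takes semicircles to semicircles, that is, $\kappa^*=\pi$. The bound $\norm{(DF)^{-1}}\le10^{11}/\ell$ now holds in $\DD^*$ as well, and the gluing argument finishes the proof.
\end{proof}

\begin{remark}
The Lipschitz bound for $F$ used only the upper inequality in~\eqref{BLdef}, and the bound for $F^{-1}$ on $F(\overline\DD)$ used only the lower one. The proof therefore also covers the embeddings with $\ell=0$ or $L=\infty$ that are admitted in \cite[Theorem 1.1]{Ko19}.
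\end{remark}

The order $\ell^2/L$ in Theorem~\ref{general} cannot be improved, as an example in \cite[\S5]{Ko19} shows. In the present proof this loss has a single source, the inequality $\kappa^*\ge\ell/(8L)$: the requirement $\Phi^*(\infty)=\infty$ leaves no room for a normalization like~\eqref{normalization}. We have not tried to optimize the numerical factors, and the argument does not settle the following question of Kovalev \cite[\S5]{Ko19}.

\begin{question}
Does every $(L,\ell)$-bi-Lipschitz embedding of $\T$ into $\C$ have a $(2L,\ell/2)$-bi-Lipschitz extension to $\overline\DD$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., University Lecture Series, vol.~38, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

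\bibitem{DP} S. Daneri and A. Pratelli, \emph{A planar bi-Lipschitz extension theorem}, Adv. Calc. Var. \textbf{8} (2015), 221--266.

\bibitem{DK} M. Dymond and V. Kalu\v{z}a, \emph{Planar bilipschitz extension from separated nets}, J. Lond. Math. Soc. (2026), doi:10.1112/jlms.70540.

\bibitem{HK} S. Hencl and A. Koski, \emph{Extension of planar H\"older homeomorphisms}, J. Lond. Math. Soc. \textbf{110} (2024), no.~3, e12970.

\bibitem{Ko12} L. V. Kovalev, \emph{Sharp distortion growth for bilipschitz extension of planar maps}, Conform. Geom. Dyn. \textbf{16} (2012), 124--131.

\bibitem{Ko18} L. V. Kovalev, \emph{Symmetrization and extension of planar bi-Lipschitz maps}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 541--556; arXiv:1706.00102.

\bibitem{Ko19} L. V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in the plane}, Bull. Lond. Math. Soc. \textbf{51} (2019), 622--632; arXiv:1808.04830.

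\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Grundlehren der mathematischen Wissenschaften, vol.~299, Springer, Berlin, 1992.

\bibitem{Tu} P. Tukia, \emph{The planar Sch\"onflies theorem for Lipschitz maps}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5} (1980), 49--72.

\bibitem{Tu2} P. Tukia, \emph{Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{6} (1981), 89--94.

\end{thebibliography}

\end{document}
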